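\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ld}{\underline{d}_\mu}
\newcommand{\ud}{\overline{d}_\mu}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\baselineskip=17pt

\title[Invariant measures of circle diffeomorphisms]{Upper pointwise dimension of invariant measures of circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a circle diffeomorphism with irrational rotation number and let $\mu$ be its invariant probability measure. Sadovskaya asked whether the upper pointwise dimension of $\mu$ can be less than $1$ on a set of positive measure. We show that this happens in the Arnold family, and we find all possible pairs of Hausdorff and packing dimensions of $\mu$ for $C^\infty$ diffeomorphisms. For $C^2$ diffeomorphisms whose rotation number has Diophantine type $\beta$, we prove that these two dimensions are at least $1/(1+\beta)$ and $1/2$. Both bounds are attained in every class $C^r$ with $2\le r<1+\beta$.
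\end{abstract}

\subjclass[2010]{Primary 37E10; Secondary 37C45, 28A78}

\keywords{Circle diffeomorphism, pointwise dimension, packing dimension, Hausdorff dimension}

\maketitle

\section{Introduction}

Let $f$ be an orientation preserving $C^2$ diffeomorphism of the circle $\R/\Z$ whose rotation number $\al$ is irrational. By Denjoy's theorem of 1932, $f$ is topologically conjugate to a rotation. Hence it has exactly one invariant probability measure $\mu$. The lower and upper pointwise dimensions of $\mu$ are
\[
\ld(x):=\liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho},\qquad
\ud(x):=\limsup_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}.
\]
Both functions are $f$-invariant, so they are constant $\mu$-almost everywhere. The two constants are the Hausdorff dimension $\dim_H\mu$ and the packing dimension $\dim_P\mu$, that is, the least Hausdorff and packing dimensions of a set of full measure (see \cite[Chapter 10]{Fal}).

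These dimensions depend on the arithmetic of $\al$. Write $a_n$ for the partial quotients of $\al$ and $p_n/q_n$ for its convergents. The Diophantine type of $\al$ is
\[
\beta:=\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}\in[1,\infty],
\]
and $\al$ is a Liouville number if $\beta=\infty$. Extending the work of Herman \cite{Her} from 1979, Yoccoz \cite{Yoc} proved in 1984 that the conjugacy is a $C^\infty$ diffeomorphism if $f$ is $C^\infty$ and $\beta<\infty$. In 1989, Katznelson and Ornstein \cite{KO} proved that it is a $C^1$ diffeomorphism if $f$ is $C^r$ for some real $r>1+\beta$ (see also \cite{KT}). In these cases both dimensions equal $1$.

Without such assumptions the measure may be singular. Analytic examples go back to Arnold \cite{Arn} and Herman \cite{Her}, and Hawkins and Schmidt \cite{HS} gave $C^2$ examples for every $\al$ with unbounded partial quotients. In 2009, Sadovskaya \cite{Sad} used the Anosov--Katok method to prescribe the Hausdorff dimension.

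\begin{thm}[Sadovskaya]\label{Sad}
For every Liouville number $\al$ and every $s\in[0,1]$, some $C^\infty$ diffeomorphism with rotation number $\al$ has $\dim_H\mu=s$ and $\dim_P\mu=1$.
\end{thm}

Matsumoto \cite{Mat} then showed that $\dim_H\mu=0$ is generic among the $C^\infty$ diffeomorphisms with a given Liouville rotation number. The Hausdorff dimension has also been estimated for homeomorphisms with critical points or breaks; see \cite{GS}, \cite{Tru} and \cite{KK}.

None of these results gives a diffeomorphism with $\dim_P\mu<1$. In \cite{Sad} it is posed as an open question whether there is a circle diffeomorphism with irrational rotation number for which $\ud<1$ on a set of positive measure. Our first theorem answers this question with analytic examples. Fix $0<\kappa<1$ and consider the Arnold family
\[
A_\omega(x):=x+\omega+\frac{\kappa}{2\pi}\sin 2\pi x.
\]

\begin{thm}\label{th-arnold}
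For every $d\in[1/2,1]$ there is a dense set of irrationals $\al\in(0,1)$ such that the map $A_\omega$ with rotation number $\al$ satisfies
\[
\ld(x)=0\quad\text{and}\quad\ud(x)=d\qquad\text{for $\mu$-almost every }x.
\]
\end{thm}

The values $1/2$ and $0$ in this statement are forced, as our second theorem shows.

\begin{thm}\label{th-bounds}
Let $f$ be a $C^2$ diffeomorphism whose rotation number is irrational, of Diophantine type $\beta$.
\begin{enumerate}[\upshape(i)]
\item At every point $x$ we have
\[
\ld(x)\ge\frac1{1+\beta}\qquad\text{and}\qquad\ud(x)\ge\frac12.
\]
\item If $f$ is $C^r$ for some $r>2$ and $\dim_P\mu<1$, then $\dim_H\mu<\dim_P\mu$.
\item If $f$ is $C^\infty$ and $\dim_P\mu<1$, then $\dim_H\mu=0$.
\end{enumerate}
\end{thm}

Together, the three theorems give a complete list of possibilities in the smooth case.

\begin{cor}\label{Cor}
As $f$ runs over the $C^\infty$ circle diffeomorphisms with irrational rotation number, the pair $(\dim_H\mu,\dim_P\mu)$ takes exactly the values in
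\[
\big([0,1]\times\{1\}\big)\ \cup\ \big(\{0\}\times[1/2,1]\big).
\]
\end{cor}

Finally, the two bounds of Theorem \ref{th-bounds}(i) can be attained simultaneously, with any smoothness below the threshold of Katznelson and Ornstein.

\begin{thm}\label{th-sharp}
Suppose that $r$ and the irrational $\al$ satisfy one of the following conditions:
\begin{enumerate}[\upshape(a)]
\item $r=2$ and $(\log a_n)/n\to\infty$;
\item $2<r<\infty$ and $\liminf_{n\to\infty}\log q_{n+1}/\log q_n>r-1$;
\item $r=\infty$ and $\log q_{n+1}/\log q_n\to\infty$.
\end{enumerate}
Then some $C^r$ diffeomorphism with rotation number $\al$ has
\[
\dim_H\mu=\frac1{1+\beta}\qquad\text{and}\qquad\dim_P\mu=\frac12.
\]
\end{thm}

\begin{exa}
Let $1<\beta<\infty$ and $a_{n+1}=\lceil q_n^{\beta-1}\rceil$. Among the $C^r$ diffeomorphisms with this rotation number, the least value of $\dim_H\mu$ is $1/(1+\beta)$ for $2\le r<1+\beta$, and it jumps to $1$ for $r>1+\beta$. We do not treat the borderline $r=1+\beta$.

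If instead $a_n=2^{n^2}$, then $\beta=1$, and we obtain a $C^2$ diffeomorphism with $\ld=\ud=1/2$ almost everywhere. So Theorem \ref{th-bounds}(ii) fails for $r=2$.
\end{exa}

Our way of computing dimensions comes from the work of Liao and Rams \cite{LR} on inhomogeneous Diophantine approximation. They use the fact that an orbit segment of a rotation, of length between $q_n$ and $q_{n+1}$, falls into $q_n$ groups of equally spaced points. The ratio $\log\mu(B(x,\rho))/\log\rho$ for a measure carried by such groups then needs to be evaluated at only three scales in each generation. In \cite{LR} the groups are short because the orbit is stopped well before the time $q_{n+1}$. Here they are short because the orbit slows down near an almost parabolic cycle of period $q_n$.

\bigskip
\section{Dimension at three scales}

This section leads up to Proposition \ref{tech}, which computes the pointwise dimensions in both of our constructions. It is modelled on \cite[Proposition 2.2]{LR}. On the way we obtain Theorem \ref{th-bounds}(i).

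We identify $f$ with its lift of rotation number $\al\in(0,1)$, and $\mu$ with a periodic measure on $\R$. Balls are closed. Unless we say otherwise, the constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $f$, but not on $n$ or $x$. Put $\al_n:=|q_n\al-p_n|$. Then
\begin{equation}\label{eq:cf}
\al_{n-1}=a_{n+1}\al_n+\al_{n+1},\qquad q_{n+1}\al_n+q_n\al_{n+1}=1,
\end{equation}
and so $\al_n\asymp1/q_{n+1}$. Set
\[
f_n:=f^{q_n}-p_n,\qquad \ell_n(x):=(-1)^n(f_n(x)-x)>0.
\]
We call the closed interval $I_n(x)$ with endpoints $x$ and $f_n(x)$ an \emph{$n$-step}. Its length is $\ell_n(x)$. By Denjoy's theorem, the $n$-steps are exactly the closed intervals of measure $\al_n$, and $\ell_n\to0$ uniformly.

Let $V$ be the total variation of $\log Df$ on the circle. We use two classical facts:
\begin{equation}\label{eq:denjoy}
\sup|\log Df_n|\le V,\qquad \epsilon_n:=\sup|Df_n-1|\to0.
\end{equation}
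The first is Denjoy's inequality \cite[Chapter VI]{Her}. The second holds for every $C^2$ diffeomorphism with irrational rotation number, by \cite[Chapter VII]{Her}; see also \cite{NT}.

The first two lemmas are standard (compare \cite{Yoc}), and we include their proofs.

\begin{lem}\label{lem:meas}
For every $n\ge1$ and every bounded interval $J$,
\[
\mu(J)+\al_n\asymp\al_n\Big(1+\int_J\frac{dy}{\ell_n(y)}\Big).
\]
If $\mu(J)\ge\al_n$, then $\mu(J)\asymp\al_n\int_J dy/\ell_n(y)$. The constants depend only on $V$.
\end{lem}

\begin{proof}
Let $y\in I_n(x)$. Then $I_n(y)\subset I_n(x)\cup f_n(I_n(x))$ and $I_n(x)\subset I_n(y)\cup f_n^{-1}(I_n(y))$. By Denjoy's inequality, $\ell_n(y)\asymp\ell_n(x)$. So the integral of $1/\ell_n$ over any $n$-step is $\asymp1$. It remains to note that the closure of $J$ contains $\lfloor\mu(J)/\al_n\rfloor$ non-overlapping $n$-steps, and that one more suffices to cover it.
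\end{proof}

The function $\ell_n$ is $\epsilon_n$-Lipschitz, and $I_{n+1}(x)\subset f_n^{-1}(I_n(x))$. Hence for large $n$ we have $\ell_n\asymp\ell_n(x)$ on $B(x,\ell_n(x))$, and
\begin{equation}\label{eq:ball}
\mu\big(B(x,\ell_n(x))\big)\asymp\al_n,\qquad \ell_{n+1}(x)\le e^{O(\epsilon_n)}\ell_n(x).
\end{equation}

\begin{lem}\label{lem:der}
If $f$ is $C^k$ for an integer $k\ge2$, then $|D^k\ell_n(x)|\ll_k\ell_{n-1}(x)^{1-k}$.
\end{lem}

\begin{proof}
Write $\ell=\ell_{n-1}(x)$. The arcs $f^i(I_{n-1}(x))$, $0\le i<q_n$, do not overlap on the circle. So each of these iterates has distortion at most $e^V$ on $I_{n-1}(x)$, and
\begin{equation}\label{eq:sum}
\sum_{0\le i<q_n}\ell\,Df^i(x)\le e^V.
\end{equation}
We show by induction on $m\le k$ that $|D^mf^j(x)|\ll Df^j(x)\,\ell^{1-m}$ for all $0\le j\le q_n$. This is trivial for $m=1$. Assume it for all orders up to $m<k$. For $1\le s\le m$ and $i<q_n$, the chain rule and \eqref{eq:sum} give
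\[
\big|D^s\big((\log Df)\circ f^i\big)(x)\big|\ll\ell^{-s}\sum_{u=1}^s\big(\ell\,Df^i(x)\big)^u\ll\ell^{-s}\cdot\ell\,Df^i(x).
\]
Summing over $i<j$, we get $|D^s\log Df^j(x)|\ll\ell^{-s}$. Differentiating $Df^j=\exp(\log Df^j)$ now $m$ times gives the claim for $m+1$. The lemma follows from the case $m=k$, $j=q_n$ and \eqref{eq:denjoy}.
\end{proof}

Next we compare consecutive generations. Part (iii) below is a one-sided analogue of Yoccoz's lemma on almost parabolic maps (see \cite{dFdM}). It needs no assumption on the Schwarzian derivative. As in Glaeser's inequality \cite{Gla}, the point is only that $\ell_n$ is positive and has a controlled second derivative.

\begin{lem}\label{lem:step}
The following hold for all large $n$ and all $x$, with $a=a_{n+1}$.
\begin{enumerate}[\upshape(i)]
\item $\ell_{n-1}(x)=a\,e^{O(a\epsilon_n)}\ell_n(x)+\ell_{n+1}(x)$.
\item If $\ell_n(x)\le\ell_{n-1}(x)$ and $w=\sqrt{\ell_n(x)\ell_{n-1}(x)}$, then
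\[
\mu(B(x,w))\gg\al_n w/\ell_n(x).
\]
\item $\ell_{n-1}(x)\ll a^2\ell_n(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y=f_{n+1}(x)$. The points $x,y,f_n^{-1}(y),\dots,f_n^{-a}(y)=f_{n-1}(x)$ form a monotone sequence. Thus
\[
\ell_{n-1}(x)=\ell_{n+1}(x)+\sum_{j=1}^{a}\ell_n(f_n^{-j}(y)).
\]
By \eqref{eq:ball} and the Lipschitz bound, $\ell_n(y)=e^{O(\epsilon_n)}\ell_n(x)$. Each application of $f_n^{-1}$ changes the length of an interval by a factor $e^{O(\epsilon_n)}$. This proves (i).

In (ii) we have $\ell_n(x)\le w\le\ell_{n-1}(x)$. By Lemma \ref{lem:der}, $|D^2\ell_n|\ll1/\ell_{n-1}(x)$ on $B(x,w)$. So for $|h|\le w$,
\[
\ell_n(x+h)\le\ell_n(x+h)+\ell_n(x-h)\le2\ell_n(x)+O\Big(\frac{w^2}{\ell_{n-1}(x)}\Big)\ll\ell_n(x).
\]
As $B(x,w)$ contains $I_n(x)$, Lemma \ref{lem:meas} gives (ii).

For (iii) we may assume that $\ell_n(x)\le\ell_{n-1}(x)$. Then $\mu(B(x,w))\ll\al_{n-1}\ll a\al_n$ by \eqref{eq:ball}. Now (ii) yields $w/\ell_n(x)\ll a$, which is (iii).
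\end{proof}

\begin{lem}\label{lem:low}
For every $\epsilon>0$ we have $\min\ell_n\gg_\epsilon\al_n^{2+\epsilon}$. Moreover, $\ld(x)\ge1/(1+\beta)$ and $\ud(x)\ge1/2$ for every $x$.
\end{lem}

\begin{proof}
Write $a=a_{n+1}$ and $a'=a_{n+2}$. We claim that for large $n$ and all $x$,
\begin{equation}\label{eq:two}
\ell_{n-1}(x)/\ell_{n+1}(x)\le(aa'+1)^{2+\epsilon}.
\end{equation}
By Lemma \ref{lem:step}(iii), the left side is at most $C(aa')^2$ for some constant $C$. This suffices if $aa'\ge C^{1/\epsilon}$. Otherwise $a$ and $a'$ are bounded. Then Lemma \ref{lem:step}(i) and \eqref{eq:ball} bound the left side by
\[
(1+o(1))(a+1)(a'+1)\le(1+o(1))(aa'+1)^2,
\]
and \eqref{eq:two} follows again. Since $\al_{n-1}\ge(aa'+1)\al_{n+1}$, the ratio $\ell_n(x)/\al_n^{2+\epsilon}$ does not decrease when a large $n$ is replaced by $n+2$. This proves the first assertion. Together with \eqref{eq:ball}, it gives $\ud(x)\ge1/2$.

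Now let $\beta<\infty$ and let $J$ be a short closed interval. Choose $n$ with $\al_n\le\mu(J)<\al_{n-1}$. Then $\al_n\ge\al_{n-1}^{\beta+\epsilon}$, and $J$ contains at least $\mu(J)/(2\al_n)$ non-overlapping $n$-steps. Hence
\[
|J|\gg_\epsilon\mu(J)\,\al_n^{1+\epsilon}\ge\mu(J)^{1+(1+\epsilon)(\beta+\epsilon)}.
\]
Letting $\epsilon\to0$, we get $\ld(x)\ge1/(1+\beta)$.
\end{proof}

We now look at points near which the steps are as short as Lemma \ref{lem:low} allows. Let $n_1<n_2<\cdots$ be positive integers. We say that $x$ is \emph{clustered along} $\{n_i\}$ if for large $i$ there are intervals $J_i\ni x$ such that
\begin{equation}\label{eq:cluster}
\mu(J_i)\ge\al_{n_i-1}^{1+o(1)}\qquad\text{and}\qquad\sup_{J_i}\ell_{n_i}\le\al_{n_i}^{2+o(1)}\qquad(i\to\infty).
\end{equation}
The three scales of the generation $i$ are $\ell_{n_i-1}(x)$, $|J_i|$ and $\ell_{n_i}(x)$. Put
\[
L:=\limsup_{i\to\infty}\frac{\log q_{n_{i+1}}}{\log q_{n_i+1}}\in[1,\infty],
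\]
and read $L/(1+L)$ as $1$ if $L=\infty$.

\begin{prop}\label{tech}
Assume that $a_{n+1}=1$ whenever $n_i<n<n_{i+1}$ for some $i$. If $x$ is clustered along $\{n_i\}$, then
\[
\ld(x)=\frac1{1+\beta}\qquad\text{and}\qquad\ud(x)=\frac L{1+L}.
\]
\end{prop}

\begin{proof}
Write $\phi(\rho)=\log\mu(B(x,\rho))/\log\rho$. After shortening $J_i$, we may assume that $\mu(J_i)\le\al_{n_i-1}$.

\smallskip
\noindent{\it The scales $\ell_n(x)$}.\\
By \eqref{eq:cluster} and Lemma \ref{lem:low}, $\ell_{n_i}(x)=\al_{n_i}^{2+o(1)}$. Let $n_i\le n<n_{i+1}$ and $k=n-n_i$. We apply Lemma \ref{lem:step}(i) and \eqref{eq:cf} at the indices $n_i+1,\dots,n$ and get
\begin{align*}
\ell_{n_i}(x)&=e^{o(n)}\big(F_{k+1}\ell_n(x)+F_k\ell_{n+1}(x)\big),\\
\al_{n_i}&=F_{k+1}\al_n+F_k\al_{n+1},
\end{align*}
where $F_0=0,F_1=1,\dots$ are the Fibonacci numbers. In both lines the second summand is at most a constant times the first. Also $e^{o(n)}=\al_n^{o(1)}$, since $\al_n$ decays at least exponentially. Hence $\ell_n(x)=\al_{n_i}\al_n^{1+o(1)}$, and by \eqref{eq:ball},
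\[
\phi(\ell_n(x))=\frac{\log q_{n+1}}{\log q_{n+1}+\log q_{n_i+1}}+o(1).
\]
The fraction is largest for $n=n_{i+1}-1$. Therefore
\begin{equation}\label{eq:ends}
\limsup_{n\to\infty}\phi(\ell_n(x))=\frac L{1+L}\ge\frac12.
\end{equation}

\smallskip
\noindent{\it The scales in between}.\\
Every small $\rho$ satisfies $\ell_n(x)\le\rho\le\ell_{n-1}(x)$ for some large $n$.

{\bf Case 1}: $n$ is not one of the $n_i$, or $n=n_i$ and $\rho\ge|J_i|$. In the first situation $B(x,\rho)$ contains $I_n(x)$, which has measure $\al_n\ge\al_{n-1}/2$. In the second it contains $J_i$. Either way $\mu(B(x,\rho))\ge\al_{n-1}^{1+o(1)}$, so
\[
\phi(\rho)\le\phi(\ell_{n-1}(x))+o(1).
\]

{\bf Case 2}: $n=n_i$ and $\rho<|J_i|$. Now $B(x,\rho)$ contains $I_n(x)$ and a subinterval of $J_i$ of length $\rho$. By Lemma \ref{lem:meas} and \eqref{eq:cluster},
\[
\mu(B(x,\rho))\ge\rho\,\al_n^{-1+o(1)}=\rho\,\ell_n(x)^{-1/2+o(1)}\ge\rho^{1/2+o(1)}.
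\]
Thus $\phi(\rho)\le1/2+o(1)$.

With \eqref{eq:ends}, the two cases show that $\ud(x)=L/(1+L)$.

\smallskip
\noindent{\it The scale of a cluster}.\\
Let $n=n_i$. By Lemma \ref{lem:meas}, $\al_n|J_i|/\sup_{J_i}\ell_n\ll\al_{n-1}$. So $|J_i|\le\al_{n-1}\al_n^{1+o(1)}$. As $B(x,|J_i|)\supset J_i$, we obtain
\[
\phi(|J_i|)\le\frac{\log q_{n_i}}{\log q_{n_i}+\log q_{n_i+1}}+o(1).
\]
For large $n$ outside $\{n_i\}$ we have $q_{n+1}\le2q_n$, so the upper limit defining $\beta$ may be taken along $\{n_i\}$. Hence $\ld(x)\le1/(1+\beta)$. Lemma \ref{lem:low} gives the opposite inequality.
\end{proof}

\bigskip
\section{Proof of Theorem \ref{th-arnold}}

As in Arnold's construction \cite{Arn}, the parameter will lie very close to the ends of a sequence of intervals on which the rotation number is rational. What we add is an estimate of the measure at all scales.

Recall that the rotation number $\rot(A_\omega)$ is continuous and non-decreasing in $\omega$, and that $|\rot(A_\omega)-\omega|<1$. Fix $a_1,\dots,a_n$ and write $p/q=p_n/q_n$. Let $\omega_*$ be the right end of the interval $\{\omega:\rot(A_\omega)=p/q\}$ if $n$ is even, and its left end if $n$ is odd. The function
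\[
g(x):=(-1)^n\big(A_{\omega_*}^q(x)-p-x\big)
\]
is non-negative, because the corresponding function is positive for all parameters beyond $\omega_*$. Its set $Z$ of real zeros is not empty, because $\rot(A_{\omega_*})=p/q$. We need the following well-known consequence of Fatou's theory.

\begin{lem}\label{lem:fatou}
The set $Z$ has at most $2q$ points modulo $1$, and all of them are zeros of order exactly two.
\end{lem}

\begin{proof}
The entire function $A=A_{\omega_*}$ has two critical points modulo $1$. It has no finite asymptotic value. Indeed, suppose that $A(z)$ stays bounded as $z\to\infty$ along a path. Then $(\sin2\pi z)/z\to-2\pi/\kappa$. So $|\operatorname{Im}z|\to\infty$, say $\operatorname{Im}z\to+\infty$, and $e^{-2\pi iz}/z$ has a finite non-zero limit. A continuous branch of its argument must stay bounded, so $\operatorname{Re}z$ is bounded. But then $|e^{-2\pi iz}/z|\to\infty$, a contradiction.

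It follows that the transcendental entire function $A^q-p$ has no finite asymptotic value either. Its critical values lie, modulo $1$, on the forward orbits of the two critical points of $A$.

Modulo $1$, the set $Z$ is a finite union of cycles of period $q$. On each cycle $g$ vanishes to some even order $2k$. Each point of the cycle is then a parabolic fixed point of $A^q-p$ with $2k-1$ attracting directions. So the map induced by $A$ on $\C/\Z$ has $2k-1$ cycles of attracting directions there. By Fatou's theorem \cite[Theorem 7]{Ber}, the immediate basin of each direction contains a critical or asymptotic value of $A^q-p$. Hence each cycle of directions attracts one of the two critical orbits. An orbit is attracted by at most one such cycle. So the sum of the numbers $2k-1$ over all cycles in $Z$ is at most $2$, which proves the lemma.
\end{proof}

Let $\al$ be any irrational whose expansion begins with $a_1,\dots,a_n$, and let $f=A_\omega$ have rotation number $\al$. Then $\tau:=(-1)^n(\omega-\omega_*)$ lies in $(0,3)$. Since $1\le\partial_\omega A_\omega^q\le2^q$, we have $\tau\le\ell_n-g\le2^q\tau$. By Lemma \ref{lem:fatou},
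\[
\ell_n(x)\asymp\tau+\dist(x,Z)^2,
\]
with constants depending only on $\kappa$ and $a_1,\dots,a_n$. The number $V$ does not depend on $\omega$. So Lemma \ref{lem:meas} with $J=[0,1]$ gives $1\asymp\al_n\tau^{-1/2}$, with the same dependence of the constants. Thus there is $K=K(\kappa,a_1,\dots,a_n)\ge1$ such that
\begin{equation}\label{eq:parab}
K^{-1}\le\frac{\ell_n(x)}{\al_n^2+\dist(x,Z)^2}\le K\qquad\text{for all }x,
\end{equation}
whatever the later partial quotients are.

Put $R=n^2q_nK$ and suppose that
\begin{equation}\label{eq:large}
a_{n+1}\ge(2KR^2)^n.
\end{equation}
The right side is determined by $\kappa$ and $a_1,\dots,a_n$. On the circle, the set
\[
E_n:=\{x:\dist(x,Z)\le R\al_n\}
\]
is a union of at most $2q_n$ arcs, and so is its complement. By \eqref{eq:parab} and \eqref{eq:large},
\begin{equation}\label{eq:En1}
\sup_{E_n}\ell_n\le2KR^2\al_n^2\le\al_n^{2-1/n}.
\end{equation}
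Applying Lemma \ref{lem:meas} to each complementary arc, we get
\begin{equation}\label{eq:En2}
1-\mu(E_n)\ll q_n\al_n\Big(1+\int_{R\al_n}^\infty\frac{K\,dy}{y^2}\Big)\le\frac1{a_{n+1}}+\frac{q_nK}R\le\frac2{n^2}.
\end{equation}
Here the implied constant depends only on $\kappa$.

We can now construct $\al$. Let $L_i=d/(1-d)$ if $d<1$, and $L_i=i$ if $d=1$. Start with an arbitrary word $a_1,\dots,a_{n_1}$. Once $a_1,\dots,a_{n_i}$ are known, choose $a_{n_i+1}$ so that \eqref{eq:large} holds for $n=n_i$. Then append partial quotients equal to $1$ (possibly none) until the first index $n_{i+1}\ge n_i+1$ with
\[
\log q_{n_{i+1}}\ge L_i\log q_{n_i+1}.
\]
Each appended $1$ at most doubles the denominator, so $L/(1+L)=d$. By \eqref{eq:large} we have $q_{n_i+1}\ge q_{n_i}^{n_i}$, so $\beta=\infty$. As the initial word is arbitrary, the numbers $\al$ obtained are dense in $(0,1)$.

For $n=n_i$, the arcs of $E_n$ of measure less than $\al_{n-1}/n^2$ have total measure at most $2/n^2$. By \eqref{eq:En2} and the Borel--Cantelli lemma, $\mu$-almost every $x$ lies, for all large $i$, in an arc $J_i$ of $E_{n_i}$ with
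\[
\mu(J_i)\ge\al_{n_i-1}/n_i^2=\al_{n_i-1}^{1+o(1)}.
\]
By \eqref{eq:En1}, such a point is clustered along $\{n_i\}$. Proposition \ref{tech} gives $\ld(x)=0$ and $\ud(x)=d$. \qed

\bigskip
\section{Proof of Theorems \ref{th-bounds} and \ref{th-sharp}}

{\bf Proof of Theorem \ref{th-bounds}}: Part (i) is contained in Lemma \ref{lem:low}.

For (ii), suppose that $\dim_H\mu=\dim_P\mu=d<1$. By (i), $d>0$. Fix $x$ with $\ld(x)=\ud(x)=d$. By \eqref{eq:ball}, $\al_n=\ell_n(x)^{d+o(1)}$. If $\ell_n(x)\le\ell_{n-1}(x)$, then Lemma \ref{lem:step}(ii) gives
\[
w^{d+o(1)}\ge w\,\ell_n(x)^{d-1+o(1)},\qquad\text{where }w=\sqrt{\ell_n(x)\ell_{n-1}(x)}.
\]
Since $d<1$, this forces $\ell_{n-1}(x)\le\ell_n(x)^{1+o(1)}$. The last inequality is trivial if $\ell_n(x)>\ell_{n-1}(x)$. So $\al_{n-1}\le\al_n^{1+o(1)}$, which means that $\beta=1$. Then $r>1+\beta$, and by \cite{KO} the conjugacy is a $C^1$ diffeomorphism. This contradicts $d<1$.

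For (iii), note that $\beta=\infty$ by Yoccoz's theorem. Choose $\delta\in(0,1)$ with $\dim_P\mu<1/(1+\delta)$. By \eqref{eq:ball}, the union over $m$ of the sets
\[
X_m:=\{x\in[0,1]:\ell_n(x)\le\al_n^{1+\delta}\text{ for all }n\ge m\}
\]
has full measure. So it is enough to prove that $\dim_HX_m=0$.

Fix an integer $k\ge2$. Lemmas \ref{lem:der} and \ref{lem:low} give $|D^k\ell_n|\ll_k\al_{n-1}^{-3k}$. As $\beta=\infty$, there are infinitely many $n\ge m$ with $\sup|D^k\ell_n|\le1/\al_n$. For such $n$, cut $[0,1]$ into $O(\al_n^{-3/k})$ intervals of length at most $\al_n^{3/k}$. On each such interval $J$, the function $\ell_n$ differs by at most $\al_n^2$ from a Taylor polynomial $T$ of degree less than $k$. Thus
\[
X_m\cap J\subset\{x\in J:T(x)\le2\al_n^{1+\delta}\}\subset\{x\in J:\ell_n(x)\le3\al_n^{1+\delta}\}.
\]
The middle set is a union of at most $k$ intervals. The last set has Lebesgue measure $O(\al_n^\delta)$, since $\int_0^1dx/\ell_n\ll1/\al_n$ by Lemma \ref{lem:meas}. So $X_m$ is covered by $O(k\al_n^{-3/k})$ intervals of length $O(\al_n^\delta)$, for infinitely many $n$. Hence $\dim_HX_m\le3/(k\delta)$, and we let $k\to\infty$. \qed

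\medskip
{\bf Proof of Theorem \ref{th-sharp}}: We obtain $f$ as the time-one map of an equation $\dot x=v(t,x)$ on the torus. As in the Anosov--Katok method, $v$ is a limit of fields all of whose orbits are closed. These fields are defined by first integrals, which obey a nonlinear version of the recursion $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The recursion confines each perturbation to the region where all the earlier steps are long, and this is what gives the sharp smoothness.

We may assume that $\al\in(0,1)$. We choose numbers $b_n\in[1,a_{n+1}]$, $n\ge0$, such that, with $M_0=1$ and $M_n=b_0\cdots b_{n-1}$,
\begin{equation}\label{eq:b}
\log(nb_n)=o(\log a_{n+1}),\qquad\sum_n\frac{C^nM_n^{s-2}}{b_n}<\infty
\end{equation}
for every $C>1$ and every finite $s\in[2,r]$. It suffices to define $b_n$ for large $n$ and to put $b_n=1$ otherwise.
\begin{itemize}
\item[--] In case (a), take $\log b_n=(n\log a_{n+1})^{1/2}$.
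\item[--] In case (b), take $\log b_n=\lambda^n$, where $\lambda$ lies strictly between $r-1$ and the lower limit in (b). Then $\lambda^n=o(\log a_{n+1})$, $\log M_n\le\lambda^n/(\lambda-1)$ and $(r-2)/(\lambda-1)<1$.
\item[--] In case (c), take $\log b_n=(\log q_n\log q_{n+1})^{1/2}$ and use $M_n\le q_n$.
\end{itemize}

\smallskip
\noindent{\it The vector fields}.\\
Put $\sigma_n=b_n/a_{n+1}\le1$ and
\[
Y_n(\theta):=\frac{\sin^2\pi\theta+\sigma_n^2\cos^2\pi\theta}{b_n},\qquad G_n(\theta):=\int_0^\theta\frac{du}{Y_n(u)}.
\]
Then $G_n'\ge b_n$, and
\begin{equation}\label{eq:G}
G_n(\theta)=\frac{a_{n+1}}\pi\arctan\frac{\tan\pi\theta}{\sigma_n}\qquad\text{for }|\theta|<\frac12.
\end{equation}
In particular, $G_n(\theta+1)=G_n(\theta)+a_{n+1}$. Fix a non-decreasing $C^\infty$ function $\chi$ with $\chi(\theta+1)=\chi(\theta)+1$, whose derivative vanishes outside $[1/3,2/3]+\Z$. Define smooth functions of $(t,x)\in\R^2$ by
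\[
\Theta_{-1}=-t,\qquad\Theta_0=x,\qquad\Theta_{n+1}=G_n(\Theta_n)+\chi(\Theta_{n-1}).
\]
By induction,
\begin{equation}\label{eq:per}
\Theta_n(t+1,x)=\Theta_n(t,x)-p_n,\qquad\Theta_n(t,x+1)=\Theta_n(t,x)+q_n.
\end{equation}
So $P_n:=-\partial_t\Theta_n$ and $Q_n:=\partial_x\Theta_n$ are $\Z^2$-periodic. We have
\begin{equation}\label{eq:Q}
Q_{n+1}=G_n'(\Theta_n)Q_n+\chi'(\Theta_{n-1})Q_{n-1},
\end{equation}
and the $P_n$ satisfy the same recursion. Hence $Q_{n+1}\ge Q_n\ge M_n$ for $n\ge0$. Put $v_n:=P_n/Q_n$. The usual determinant identity for continued fractions becomes
\begin{equation}\label{eq:diff}
v_{n+1}-v_n=\frac{(-1)^nW_n}{Q_nQ_{n+1}},\qquad\text{where }W_n:=\prod_{j=-1}^{n-1}\chi'(\Theta_j).
\end{equation}

\smallskip
\noindent{\it Smoothness}.\\
The support of $W_n$ lies in the open set
\[
U_n:=\{(t,x):\Theta_j(t,x)\in(1/4,3/4)+\Z\ \text{ for }0\le j<n\}.
\]
Fix an integer $k$. On $(1/4,3/4)+\Z$, the derivatives of $G_j$ of orders $1,\dots,k+1$ are $O_k(b_j)$. Let $\partial^m$ denote any partial derivative of order $m$. If $C=C(k)$ is large enough, the chain rule and induction on $j$ give
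\[
|\partial^m\Theta_j|\le(C^jM_j)^m\quad\text{on }U_n\qquad(1\le m\le k+1,\ 0\le j\le n).
\]
Call a sequence of functions $u_n$ \emph{tame} if $|\partial^mu_n|\le C_1^{n+1}M_n^m$ on $U_n$ for $0\le m\le k$, with $C_1$ independent of $n$. Sums and products of two tame sequences are tame. The reciprocal of a tame sequence with $u_n\ge1$ is also tame. Put
\[
\widetilde Q_n:=Y_n(\Theta_n)Q_{n+1}=Q_n+Y_n(\Theta_n)\chi'(\Theta_{n-1})Q_{n-1}\ge M_n.
\]
The functions $b_nY_n$ are bounded in $C^k$, uniformly in $n$. So the sequences $W_n$, $b_nY_n(\Theta_n)$, $Q_n/M_n$ and $\widetilde Q_n/M_n$ are all tame. Since
\[
v_{n+1}-v_n=\frac{(-1)^n}{b_nM_n^2}\cdot\frac{W_n\cdot b_nY_n(\Theta_n)}{(Q_n/M_n)(\widetilde Q_n/M_n)},
\]
we get $|\partial^m(v_{n+1}-v_n)|\le C_2^{n+1}M_n^{m-2}/b_n$ everywhere, for $0\le m\le k$. As $k$ is arbitrary, interpolation gives, for every real $s\ge2$,
\[
\|v_{n+1}-v_n\|_{C^s}\le C(s)^{n+1}M_n^{s-2}/b_n.
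\]
By \eqref{eq:b}, the $v_n$ converge to a $\Z^2$-periodic function $v$ of class $C^r$. Let $f$ be the map from time $0$ to time $1$ of the equation $\dot x=v(t,x)$. It is the lift of a $C^r$ circle diffeomorphism.

\smallskip
\noindent{\it The rotation number and the steps}.\\
By \eqref{eq:Q}, $Q_{n+2}\ge\chi'(\Theta_n)Q_n$. So the differences \eqref{eq:diff} alternate in sign and do not increase in modulus, whence $(-1)^n(v-v_n)\ge0$. Along a solution, the derivative of $\Theta_n$ is $Q_n(v-v_n)$. For $n\ge0$ put $\theta_n(x):=\Theta_n(0,x)$, an increasing function of $x$. Using \eqref{eq:per}, we obtain
\begin{equation}\label{eq:mono}
(-1)^n\big(\theta_n(f(x))-\theta_n(x)-p_n\big)\ge0.
\end{equation}
The function $\theta_n(x)-q_nx$ is bounded. Averaging \eqref{eq:mono} along an orbit, we get $(-1)^n(q_n\rot(f)-p_n)\ge0$ for all $n$. Hence $\rot(f)=\al$.

Next, sum \eqref{eq:mono}, with $n+1$ in place of $n$, over $q_n$ consecutive points of an orbit. This gives
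\[
(-1)^n\big(\theta_{n+1}(f_n(x))-\theta_{n+1}(x)\big)\le(-1)^n(q_np_{n+1}-p_nq_{n+1})=1.
\]
In other words, $\theta_{n+1}$ increases by at most $1$ on each $n$-step:
\begin{equation}\label{eq:one}
\int_{I_n(x)}Q_{n+1}(0,z)\,dz\le1\qquad\text{for all }x.
\end{equation}
Consequently, an interval on which $\theta_{n+1}$ increases by $N$ has measure at least $(N-1)\al_n$.

\smallskip
\noindent{\it The clusters}.\\
For $R\ge1$ put
\[
E_n(R):=\{x:|\tan\pi\theta_n(x)|\le R\sigma_n\}.
\]
This set has $q_n$ components modulo $1$. On each component, $\theta_n$ increases by less than $1$, while by \eqref{eq:G} the function $\theta_{n+1}$ increases by at least
\[
\frac{2a_{n+1}}\pi\arctan R\ge a_{n+1}\Big(1-\frac1R\Big).
\]
So each component of $E_n(n^2)$ has measure at least $(a_{n+1}(1-n^{-2})-1)\al_n$. For large $n$ this exceeds $\al_{n-1}/2$. By \eqref{eq:cf} we have $q_n\al_n\ge1/(a_{n+1}+2)$, and therefore, on the circle,
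\[
\mu(E_n(n^2))\ge1-\frac1{n^2}-\frac3{a_{n+1}}.
\]
By \eqref{eq:b} and the Borel--Cantelli lemma, for $\mu$-almost every $x$ there is $j_0$ such that $x\in E_j(j^2)$ for all $j\ge j_0$. Fix such an $x$.

By \eqref{eq:G}, on an interval which meets $E_j(j^2)$ and is not contained in $E_j(2j^2)$, the function $\theta_{j+1}$ increases by $\gg a_{j+1}/j^2$. After enlarging $j_0$, we thus have the following for all $j\ge j_0$.

\smallskip
{\bf Fact}: If an interval meets $E_j(j^2)$ and $\theta_{j+1}$ increases on it by at most $1$, then it is contained in $E_j(2j^2)$.
\smallskip

For $n\ge j_0$, let $J_n\subset J_n'$ be the components of $E_n(n^2)$ and $E_n(2n^2)$ containing $x$. By \eqref{eq:one} and the Fact, $I_n(y)\subset J_n'$ for every $y\in J_n$. For $j_0\le j<n$ we have $Q_{j+1}\le Q_n$, so $\theta_{j+1}$ increases by less than $1$ on $J_n'$. Using the Fact again, we see that $J_n'\subset E_j(2j^2)$ for all $j_0\le j\le n$.

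On $E_j(2j^2)$ we have $Y_j(\theta_j)\le5j^4\sigma_j^2/b_j$. So \eqref{eq:Q} gives, for $z\in J_n'$,
\[
Q_{n+1}(0,z)\ge\prod_{j=j_0}^nG_j'(\theta_j(z))\ge\prod_{j=j_0}^n\frac{a_{j+1}^2}{5j^4b_j}=q_{n+1}^{2+o(1)}.
\]
The last equality follows from \eqref{eq:b} and $1\le q_{n+1}/(a_1\cdots a_{n+1})\le2^{n+1}$. By \eqref{eq:one}, we conclude that $\sup_{J_n}\ell_n\le\al_n^{2+o(1)}$.

Since also $\mu(J_n)\ge\al_{n-1}/2$ for large $n$, the point $x$ is clustered along the sequence $n_i=i$. For this sequence $L=1$, and the assumption of Proposition \ref{tech} on the partial quotients is void. Hence $\ld(x)=1/(1+\beta)$ and $\ud(x)=1/2$. \qed

\end{document}
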